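\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wone}{\mathsf{W}[1]}
\newcommand{\NP}{\mathsf{NP}}

\title{Tight Bounds for Recognizing Proper Tree-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper $T$-graph is the intersection graph of subtrees of a subdivision of the tree $T$, none of which contains another. Chaplick, Golovach, Hartmann, and Knop (IPEC 2020) recognize these graphs in time $2^{\Oh(t^2\log t)}\cdot n^3$, where $t$ is the number of nodes of $T$. We determine the optimal dependence on both the tree and the graph.
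\begin{itemize}
\item For a graph with $n$ vertices and $m$ edges, recognition takes time $2^{\Oh(t\log t)}+\Oh(n+m)$, including the construction of a representation. If $T$ has $\ell$ leaves and $b$ branching nodes, the time is $(b+1)^{\Oh(\ell)}+\Oh(n+m+t)$.
\item Unless $\FPT=\Wone$, no algorithm runs in time $2^{o(t\log t)}\cdot n^{\Oh(1)}$. The finer bound is also tight, throughout the range $b\ge2$. Recognition is polynomial for stars, whereas for double stars it is $\NP$-complete and has no polynomial kernel unless $\NP\subseteq\mathsf{coNP}/\mathrm{poly}$.
\end{itemize}
\end{abstract}

\section{Introduction}

Several classical graph classes consist of the intersection graphs of connected pieces of a simple space: a line for interval graphs, a circle for circular-arc graphs, and a tree for chordal graphs. Bir\'o, Hujter, and Tuza~\cite{BHT} turned the space into a parameter. An \emph{$H$-representation} of a graph $G$ assigns to each vertex $v$ a nonempty connected set $M_v$ of nodes of some subdivision of $H$, its \emph{model}, so that two vertices are adjacent exactly when their models meet. It is \emph{proper} if $M_u\not\subseteq M_v$ whenever $u\ne v$. Graphs with such representations are called \emph{(proper) $H$-graphs}. The proper variant was introduced to obtain kernels for Hamiltonicity problems~\cite{CFGKZ}. Earlier, Lin, McKee, and West~\cite{LMW} had studied the \emph{proper leafage} of a chordal graph $G$, the least number of leaves of a tree $T$ for which $G$ is a proper $T$-graph.

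Recognizing $T$-graphs is $\NP$-complete when the tree $T$ belongs to the input~\cite{KKOS}, and polynomial for stars and for each fixed tree~\cite{CTVZ}. Chaplick, Golovach, Hartmann, and Knop~\cite{CGHK} observed that the hardness carries over to proper $T$-graphs. Their main theorem is that proper $T$-graphs can be recognized in time $2^{\Oh(t^2\log t)}\cdot n^3$, where $t=|V(T)|$ and $n=|V(G)|$. A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and Zeman~\cite{AZ} built on this algorithm to treat unicyclic hosts. To our knowledge, the bound for trees has not been improved.

\paragraph{Our Contribution.}
We reduce the exponent to $t\log t$, and replace the factor $n^3$ by an additive linear term. The problem is thus \emph{truly linear} fixed-parameter tractable in the sense of~\cite{TLFPT}. A node is \emph{branching} if its degree is at least three.

\begin{theorem}\label{thm:alg}
Let $G$ be a graph with $n$ vertices and $m$ edges, and let $T$ be a tree with $t$ nodes, $\ell$ leaves, and $b$ branching nodes. One can deterministically find a proper $T$-representation of $G$, or conclude that none exists, in time
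\[
(b+1)^{\Oh(\ell)}+\Oh(n+m+t),
\]
and hence in time $2^{\Oh(t\log t)}+\Oh(n+m)$. For $b=1$ this can also be done in time $\ell^{\Oh(1)}(n+m)+\Oh(t)$.
\end{theorem}

Each model is output as the list of its leaves, just as an interval is given by its ends.

We take three ideas from~\cite{CGHK}: to work with \emph{compact representations} (Section~\ref{sec:compact}), to guess a \emph{template} describing how certain forced paths are connected, and to fix the branching nodes bottom-up. The savings have three sources. First, we define the forced paths through the edges common to all clique trees, which yields $\Oh(\ell)$ pieces instead of $\Oh(t^2)$ (Subsections~\ref{sec:rigid} and~\ref{sec:templates}). Second, we express properness as a hitting condition, which a single greedy rule satisfies (Subsections~\ref{sec:demands} and~\ref{sec:greedy}). Third, only $\Oh(\ell\omega)$ vertices matter for this condition, where $\omega$ is the clique number. As $G$ has at least $\binom{\omega}{2}$ edges, subquadratic work on these vertices is paid for by the input size (Subsection~\ref{sec:time}).

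In Section~\ref{sec:hard} we show that the exponent is optimal, however fast $b$ is allowed to grow with $\ell$.

\begin{theorem}\label{thm:lower}
Assume $\FPT\ne\Wone$.
\begin{enumerate}
\item Proper $T$-graphs cannot be recognized in time $2^{o(t\log t)}\cdot n^{\Oh(1)}$, even if every inner node of $T$ has degree three.
\item Let $\beta$ be a polynomial-time computable function with $\beta(2)=2$ and $\beta(\ell+1)-\beta(\ell)\in\{0,1\}$ for all $\ell\ge2$. Proper $T$-graphs cannot be recognized in time $\beta(\ell)^{o(\ell)}\cdot(n+t)^{\Oh(1)}$, even if $T$ has $\ell$ leaves and at most $\beta(\ell)$ branching nodes.
\end{enumerate}
\end{theorem}

Lower bounds of the form $2^{o(t\log t)}$ usually rest on the Exponential Time Hypothesis~\cite{LMS}, whose refutation has recently been announced (see the account in~\cite{BMSS}). Theorem~\ref{thm:lower} does not use that hypothesis. We follow the known approach of encoding a $k$-clique of a $\nu$-vertex graph with $\Oh(k\log\nu)$ bits~\cite{ADF,Chen}. The new ingredient is a gadget in which the positions of branching nodes add up numbers encoded by the shape of the tree.

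Finally, the polynomial case $b=1$ does not extend to $b=2$, and the additive running time cannot be obtained from a polynomial kernel.

\begin{theorem}\label{thm:double}
Recognizing proper $T$-graphs is $\NP$-complete when $T$ is a double star. This problem has no kernel of size polynomial in $t$ unless $\NP\subseteq\mathsf{coNP}/\mathrm{poly}$.
\end{theorem}

\section{Preliminaries}

\paragraph{General Notation.}
We speak of \emph{vertices} of $G$ and \emph{nodes} of trees. For a set $X$ of nodes of a forest $R$, the set $N_R[X]$ consists of $X$ and its neighbors. Logarithms are binary, and $[k]=\{1,\dots,k\}$. We write $\omega$ for the clique number of $G$, so $\omega^2\le 2m+n$. Algorithms run on a word RAM. As usual in lower bounds, $o(f)$ stands for $f/g$ with $g$ computable, nondecreasing, and unbounded.

\paragraph{Host Trees.}
We assume $T\ne K_1$. Suppressing the nodes of degree two does not change the class of proper $T$-graphs. A tree with $\ell$ leaves and no node of degree two has $b\le\ell$ branching nodes. There are $2^{\Oh(\ell)}$ such trees, and they can be listed in time $2^{\Oh(\ell)}$, for instance as plane trees.

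As in~\cite{CGHK}, a \emph{re-subdivision} of $T$ is a subdivision of a contraction of $T$; we require it to have at least two nodes. Contracting or subdividing an edge of a re-subdivision again gives one. A re-subdivision has no more leaves and no more branching nodes than $T$. A proper representation on a re-subdivision of $T$ yields a proper $T$-representation: undo the contractions, and replace each node in a model by its preimage.

A \emph{leg} of a tree is a path from a branching node to a leaf whose inner nodes have degree two.

\paragraph{Chordal Graphs and Clique Trees.}
Every $T$-graph is chordal. A \emph{clique tree} of $G$ is a tree on the maximal cliques of $G$ in which, for every vertex $v$, the cliques containing $v$ are connected. If $G$ is disconnected, some edges join disjoint cliques. Chordality can be tested, and a clique tree computed, in linear time, and the sizes of the maximal cliques of a chordal graph sum to $\Oh(n+m)$~\cite{BP}. By the Helly property of subtrees, in any representation on a tree the models of a clique share a node. Proper interval graphs, that is, proper $K_2$-graphs, can be recognized and represented in linear time~\cite{Corneil,DHH}.

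\paragraph{Dominance.}
We need a standard instance of Bentley's multidimensional divide-and-conquer~\cite{Bentley}.

\begin{lemma}\label{lem:dom}
Given $p$ vectors with $d$ coordinates, each red or blue, one can find in time $\Oh(4^dp^{3/2})$, for every red vector, a blue vector that is at least as large in every coordinate, if there is one.
\end{lemma}
\begin{proof}
Pad $p$ to a power of two. Sort by the last coordinate, with red before blue in case of ties, and recurse on both halves. It remains to compare the red vectors of the lower half with the blue vectors of the upper half, and for this the last coordinate can be dropped. The time satisfies $f(p,d)\le 2f(p/2,d)+f(p,d-1)+\Oh(p\log p)$, with $f(p,0)=\Oh(p)$ and $f(1,d)=\Oh(1)$. The bound follows by induction, since $2\cdot2^{-3/2}+1/4<1$.
\end{proof}

\section{Compact Representations}\label{sec:compact}

The next definition rephrases the one in~\cite{CGHK}. In a clique tree, the model $M_v$ is the set of maximal cliques containing $v$. This set does not depend on the tree.

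\begin{definition}
A \emph{compact representation} of a nonempty graph $G$ is a tree $R$ obtained from a clique tree of $G$ by attaching new leaves, regarded as empty sets, such that every clique has degree at least two and
\[
N_R[M_u]\not\subseteq M_v\qquad\text{for all }u,v\in V(G).
\]
If the last condition holds for a pair $(u,v)$, then $u$ \emph{escapes} $v$.
\end{definition}

For connected graphs, the equivalence below is due to~\cite{CGHK}. We give a proof because we also need disconnected graphs and the running time.

\begin{lemma}\label{lem:compact}
A nonempty graph $G$ is a proper $T$-graph if and only if some re-subdivision of $T$ is a compact representation of $G$. Given the latter and the corresponding contraction of $T$, a proper $T$-representation can be computed in time $\Oh(n+m+t)+\ell^{\Oh(1)}\omega$.
\end{lemma}
\begin{proof}
($\Rightarrow$) Take a proper representation, and prolong each leaf by a new node that lies in no model. Then every vertex escapes every vertex. Let $V_x$ be the set of vertices whose models contain $x$. As long as there are adjacent non-leaves $x,y$ with $V_x\subseteq V_y$, contract $xy$. This keeps a representation of $G$ with empty leaves.

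It also preserves escapes. Let $z\in N[M_u]\setminus M_v$. The image of $z$ remains a witness unless $z=x$ and $y\in M_v$. In that case the neighbors of $x$ other than $y$ lie outside $M_v$, and there is at least one of them. If $M_u$ meets $\{x,y\}$, any of them is a new witness. Otherwise one of them lies in $M_u$ and is a new witness.

At the end, the sets $V_x$ of the non-leaves are pairwise incomparable, because $V_x\subseteq V_z$ implies $V_x\subseteq V_y$ for the neighbor $y$ of $x$ towards $z$. By the Helly property they are exactly the maximal cliques.

($\Leftarrow$) Root the compact representation at a leaf. Take two orders $\prec_1,\prec_2$ of $V(G)$ by nonincreasing $|M_v|$ that break ties in opposite ways. Consider an edge $xy$, where $x$ is the parent. Subdivide it by one new node for each vertex of $x\setminus y$, arranged from $x$ in the order $\prec_1$, and beyond these by one for each vertex of $y\setminus x$, arranged from $y$ in the order $\prec_2$. Prolong the model of each such vertex up to its own new node, and give all new nodes to the vertices of $x\cap y$. No new intersections arise.

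Suppose that originally $M_u\subseteq M_v$, with $u\ne v$. If the inclusion is strict, then $u$ comes after $v$ in both orders. Since $u$ escapes $v$, some edge has one end in $M_u$ and the other outside $M_v$, and on this edge $u$ now reaches further than $v$. If $M_u=M_v$, then this model is left by both an upward and a downward edge, as it contains no leaf. On one of them $u$ reaches further. So the new representation is proper, and we undo the contractions.

For the running time, comparing all adjacent cliques costs $\Oh(n+m+\ell\omega)$. A model without a branching node is left by two edges, and each of the at most $b\omega$ other models by at most $\ell$ edges. Bucket sort arranges all new nodes in time linear in $n$ and their number. Undoing the contractions affects $\Oh(\ell\omega)$ models, each with at most $\ell$ leaves.
\end{proof}

One simple consequence of the escape condition drives the structure theory.

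\begin{lemma}\label{lem:two}
Let $y$ be a node of degree two in a compact representation, with neighbors $x$ and $z$. If $x\cap y\ne\emptyset$, then $x\cap y\not\subseteq z$.
\end{lemma}
\begin{proof}
Suppose $\emptyset\ne x\cap y\subseteq z$. Pick $v\in x\cap y$ and $u\in y\setminus z$. Then $u\notin x$, so $M_u=\{y\}$ and $N[M_u]=\{x,y,z\}\subseteq M_v$. Thus $u$ does not escape $v$.
\end{proof}

\section{Searching for a Compact Representation}\label{sec:alg}

We now prove Theorem~\ref{thm:alg}. We suppress the nodes of degree two in $T$, and reject if $G$ is not chordal. Components of $G$ that are proper interval graphs are set aside, since they can be added at the end on a prolonged leaf. If nothing remains we accept, and if something remains and $b=0$ we reject. So in this section $b\ge1$, and $G$ is a nonempty chordal graph with no proper interval component. A \emph{solution} is a compact representation of $G$ that is a re-subdivision of $T$. By a \emph{clique} we mean a maximal clique.

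\subsection{Rigid Edges: What All Representations Share}\label{sec:rigid}

An edge $xy$ of a clique tree is \emph{rigid} if $x\cap y$ is nonempty and lies in no third clique. In every clique tree the cliques containing $x\cap y$ are connected, so every clique tree contains every rigid edge. (Related conditions characterize the graphs with a unique clique tree~\cite{HT}.) Let $F$ be the forest formed by all cliques and all rigid edges. In a tree containing $F$, the other edges are called \emph{loose}.

A \emph{corner} is a clique whose degree in $F$ is not two. A \emph{chain} is a path of $F$ between two corners with no corner inside it, or an isolated node of $F$. The chains cover $F$, and there are at most as many chains as corners.

\begin{lemma}\label{lem:few}
Let $R$ be a solution.
\begin{enumerate}
\item On a leg of $R$, any two consecutive cliques intersect, and only the first and the last edge can be loose.
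\item At most $3b$ loose edges of $R$ lie on no leg.
\item $F$ has at most $10\ell$ corners.
\end{enumerate}
\end{lemma}
\begin{proof}
The cliques of a component of $G$ form a subtree of $R$. This subtree contains a branching node of $R$. Otherwise, adding empty leaves at its ends would give a compact representation on a path, and the component would be a proper interval graph by Lemma~\ref{lem:compact}. Hence $G$ has at most $b$ components, and at most $b-1$ edges of $R$ join disjoint cliques. Such an edge has a branching node on each side, so it lies on no leg.

Let $xy$ be an edge with $x\cap y\ne\emptyset$ whose ends both have degree two. By Lemma~\ref{lem:two}, no other neighbor of $x$ or $y$ contains $x\cap y$. The cliques containing $x\cap y$ are connected, so $xy$ is rigid. This proves the first claim.

The edges on no leg form at most $b-1$ paths between consecutive branching nodes. A loose edge on such a path is its first or last edge, or joins disjoint cliques. This proves the second claim.

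A corner is branching or is incident with a loose edge. So there are at most $b+3\ell+6b\le10\ell$ corners.
\end{proof}

\subsection{Demands: Properness as a Hitting Condition}\label{sec:demands}

An \emph{extension} is a tree obtained from $F$ by adding edges and empty nodes, so that its leaves are exactly the empty nodes. Every compact representation is an extension. For a loose edge $e$ of an extension $R$, let $S_e$ be the set of vertices that occur in cliques on both sides of $e$. This set depends only on which components of $F$ lie on each side.

A clique is an \emph{exit for $v$} if it is incident with a loose edge $e$ such that $v\notin S_e$. A pair $(u,v)$ of vertices is a \emph{demand} if $N_F[M_u]\subseteq M_v$. A clique \emph{meets} this demand if it lies in $M_u$ and is an exit for $v$. The set of demands depends only on $G$.

\begin{lemma}\label{lem:valid}
An extension $R$ is a compact representation if and only if
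\begin{enumerate}
\item[\textup{(E1)}] both ends of every loose edge $e$ contain $S_e$, and
\item[\textup{(E2)}] every demand is met by some clique.
\end{enumerate}
\end{lemma}
\begin{proof}
If all models are connected in $R$, then (E1) holds. Conversely, each model is connected within each component of $F$, because that component is a subtree of a clique tree. If $M_v$ meets two components, then $v\in S_e$ for every loose edge $e$ between them. So (E1) implies that $M_v$ is connected.

Assume (E1). If $(u,v)$ is not a demand, then $u$ escapes $v$ already in $F$. If it is a demand, then $u$ escapes $v$ exactly when some loose edge $e=xy$ has $x\in M_u$ and $y\notin M_v$. Since $x\in M_u\subseteq M_v$, the condition $y\notin M_v$ is equivalent to $v\notin S_e$.
\end{proof}

\subsection{Templates: Guessing the Loose Edges}\label{sec:templates}

A \emph{slider} of an extension is a clique that is not a corner but is incident with a loose edge. Every slider is a branching node. The \emph{template} of the extension is obtained by suppressing all cliques other than corners and sliders, and forgetting the identity of the sliders. We remember only the chain of each slider and the order of the sliders along it.

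A \emph{placement} of a template maps the sliders of each chain to distinct inner nodes of that chain, in the given order. It yields an extension that is a subdivision of the template. The template alone determines the sets $S_e$, and hence which corners and sliders are exits for which vertices.

For a component $C$ of $F$, let $S(C)$ be the set of vertices that occur both in $C$ and in another component.

\begin{lemma}\label{lem:templates}
Suppose that $F$ has at most $10\ell$ corners, and that we know for each component $C$ which of its corners contain $S(C)$. In time $\ell^{\Oh(b)}b^{\ell}$ one can list templates that are re-subdivisions of $T$, among them the template of every solution.
\end{lemma}
\begin{proof}
The template of a solution $R$ has at most $b$ sliders and $\Oh(\ell)$ nodes. We guess the number of sliders on each chain, the set $B$ of branching nodes, the number of leaves adjacent to each node of $B$, and the at most $3b$ loose edges on no leg. There are $\ell^{\Oh(b)}$ choices.

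Add the guessed edges and leaves to $F$. One component now contains $B$. By Lemma~\ref{lem:few}, each other component $C$ is a component of $F$ that forms the interior of a leg $x_0,x_1,\dots,x_p$ of $R$. There are at most $\ell$ such components, and for each we guess $x_0\in B$. This gives at most $b^\ell$ choices.

The node $x_1$ need not be guessed. Indeed, $S(C)=x_0\cap x_1$ is nonempty by Lemma~\ref{lem:few}, so $S(C)\not\subseteq x_2$ by Lemma~\ref{lem:two}. Hence $x_1$ is the only clique of $C$ containing $S(C)$. After adding the edges $x_0x_1$, we attach an empty leaf to each clique that still has degree one. This recovers the template.

We discard the guesses that do not give a template that is a re-subdivision of $T$. Up to isomorphism, a contraction of $T$ is determined by the contracted inner edges and the number of contracted leaf edges at each branching node. So it suffices to try $2^b(\ell+1)^b$ contractions, and to test tree isomorphism after suppressing the nodes of degree two.
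\end{proof}

\subsection{Greedy Placement: Fixing the Sliders}\label{sec:greedy}

Root a template at a leaf, and order its sliders $\sigma_1,\sigma_2,\dots$ so that descendants come first. We place them in this order.

Let $\sigma=\sigma_i$ lie on the chain $P$. In the template, $\sigma$ has two neighbors along $P$, and at least one of them is a child of $\sigma$. Choose such a child, and direct $P$ so that this child precedes $\sigma$. Let $W$ be the set of vertices $u$ such that $M_u\cap P\ne\emptyset$ and
\begin{enumerate}
\item[(i)] $u\in S_e$ for a loose edge $e$ at $\sigma$, or
\item[(ii)] some demand $(u,v)$ is met neither by a corner nor by one of $\sigma_1,\dots,\sigma_{i-1}$.
\end{enumerate}
For $u\in W$, the set $M_u\cap P$ is an interval of $P$; call its last node the \emph{deadline} of $u$. \emph{We place $\sigma$ at the earliest deadline.} If $W=\emptyset$, or if the positions do not form a placement, we abandon the template.

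\begin{lemma}\label{lem:greedy}
Let $\Theta$ be the template of a solution with the fewest sliders among all solutions. Then the greedy placement of $\Theta$ is a solution.
\end{lemma}
\begin{proof}
We show by induction on $i$ that some solution with template $\Theta$ has $\sigma_1,\dots,\sigma_i$ at their greedy positions. Among the solutions provided for $i-1$, choose $R$ in which $\sigma=\sigma_i$ is as late as possible on $P$. Let $x$ be its position, and let $x^-$ and $x^+$ be the nodes before and after $x$ on $P$.

\emph{No deadline precedes $x$.} For a vertex as in (i), this follows from (E1). Let $(u,v)$ be a demand as in (ii), and suppose that the deadline of $u$ precedes $x$. Then $M_u$ is connected, avoids $x$, and meets $P$ before $x$. So it lies in the component of $R-x$ that contains $x^-$. All sliders in this component are descendants of $\sigma$. By (E2), the demand is met by a corner or an earlier slider, a contradiction.

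\emph{Some deadline equals $x$.} Move all loose edges at $x$ to $x^+$. The result is an extension $R'$ with the same sets $S_e$. It is a re-subdivision of $T$, since it arises from $R$ by contracting $xx^+$ and subdividing $x^-x$. If $x^+$ is a corner or a slider of $R$, then $R'$ has fewer sliders than $R$. Otherwise $R'$ has the template $\Theta$, with $\sigma$ placed later and all other sliders unchanged. In either case, $R'$ is not a solution.

If $R'$ violates (E1), then some $u$ as in (i) lies in $x\setminus x^+$. If $R'$ violates (E2) for a demand $(u,v)$, then $x$ is the only clique that meets this demand in $R$, so $u$ is as in (ii). Moreover, $x^+$ is an exit for $v$ in $R'$, so $u\in x\setminus x^+$. In both cases $u\in W$ has deadline $x$. Hence $x$ is the greedy position of $\sigma$.
\end{proof}

\subsection{Running Time: Reading the Graph Only Once}\label{sec:time}

Each model meets each chain in an interval, possibly empty. We number the nodes along every chain and describe models by these intervals.

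\begin{lemma}\label{lem:prep}
In time $\Oh(n+m)+\ell^{\Oh(1)}\omega$ one can either conclude that there is no solution, or compute
\begin{enumerate}
\item the forest $F$, with at most $10\ell$ corners,
\item a set $X$ of $\Oh(\ell\omega)$ vertices that contains every set $S(C)$ and both vertices of every demand, and
\item the interval $M_u\cap P$ for every $u\in X$ and every chain $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Compute a clique tree $Q$. Its leaves are corners, so we reject if there are more than $10\ell$ of them. For each path $x,y,z$ of $Q$, test whether $x\cap y\subseteq z$, in time $\Oh(|x|+|y|+|z|)$. Only $\Oh(\ell^2)$ of these paths contain a branching node, and every node lies on $\Oh(1)$ of the others. So all tests take time $\Oh(n+m+\ell^2\omega)$. Together with the intersections of adjacent cliques, they identify the rigid edges. Reject if $F$ has more than $10\ell$ corners. Otherwise $F$ has at most $10\ell$ components, so $Q$ has fewer than $10\ell$ loose edges.

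Let $X_0$ be the union of all corners and all ends of loose edges of $Q$. Then $|X_0|=\Oh(\ell\omega)$, and $X_0$ contains every $S(C)$. The model of a vertex outside $X_0$ is an interval in the interior of a single chain. One scan of the chains computes this interval for each such vertex, and a table of all intervals for the vertices of $X_0$.

If $(u,v)$ is a demand with $u\in X_0$, then $M_u\subseteq M_v$ gives $v\in X_0$. If $u\notin X_0$ has the interval $[i,j]$, then $(u,v)$ is a demand exactly when the interval of $v$ on the same chain contains $[i-1,j+1]$. Such a $v$ is a neighbor of $u$, and the test takes constant time. So we find all these demands in time $\Oh(n+m)$, and we add their vertices to $X_0$ to obtain $X$. In a solution, each of these demands is met by a slider, which contains both $u$ and $v$. We may therefore reject if $|X\setminus X_0|>b\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
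Apply Lemma~\ref{lem:prep}. The \emph{type} of a vertex $v$ is the set of components of $F$ that $M_v$ meets. There are at most $2^{10\ell}$ types, and the type of $v$ determines for which loose edges $v\in S_e$. Hence two demands $(u,v)$ and $(u,v')$, with $v$ and $v'$ of the same type, are met by the same cliques. It suffices to keep a list $\mathcal D$ with one demand for each vertex $u$ and each type for which one exists. Then $|\mathcal D|\le2^{\Oh(\ell)}\omega$.

To compute $\mathcal D$, note that $N_F[M_u]$ also meets each chain in an interval. Encode an interval $[i,j]$ as $(-i,j)$, and the empty interval as $(-\infty,-\infty)$. Then $N_F[M_u]\subseteq M_v$ becomes a coordinatewise inequality between vectors with at most $20\ell$ coordinates. One application of Lemma~\ref{lem:dom} per type yields $\mathcal D$ in time $2^{\Oh(\ell)}\omega^{3/2}$.

List the templates by Lemma~\ref{lem:templates}; the information on the sets $S(C)$ is read off the intervals. For each template, compute the greedy placement and test (E1) and (E2). Every $S_e$ lies in $X$, so this takes time $\ell^{\Oh(1)}(|X|+|\mathcal D|)$ per template. By Lemmas~\ref{lem:valid} and~\ref{lem:greedy}, some placement passes the test if and only if a solution exists. Lemma~\ref{lem:compact} converts it into a proper $T$-representation.

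Since $\ell^b=b^b(\ell/b)^b\le b^\ell e^\ell$, the total time is $\Oh(n+m+t)+A\omega^{3/2}$ with $A=(b+1)^{\Oh(\ell)}$. Comparing $\omega$ with $A^2$ gives
\[
A\omega^{3/2}\le\omega^2+A^4\le 2m+n+A^4,
\]
which proves the first bound.

If $b=1$, there are only $\ell^{\Oh(1)}$ templates. We then list all demands by testing all pairs in $X$, and the whole search takes time $\ell^{\Oh(1)}\omega^2\le\ell^{\Oh(1)}(n+m)$.
\end{proof}

\section{Hardness of Recognition}\label{sec:hard}

Both lower bounds pass through the following problem. An instance of \textsc{Tree Hitting} consists of
\begin{itemize}
\item a tree $K$ with at least two nodes, and a set $A\subseteq V(K)$ of \emph{anchors} that includes all leaves;
\item a set $Z$ of \emph{items};
\item \emph{clauses} $(I,J)$, where $I\subseteq Z$ and $J$ is a connected set of nodes containing an anchor.
\end{itemize}
An assignment $\pi\colon Z\to V(K)$ is \emph{satisfying} if for every clause $(I,J)$ it maps some item of $I$ into $J$. Let $K_\pi$ be obtained from $K$ by attaching two leaves to every anchor and one leaf to $\pi(i)$ for every item $i$. This tree has $2|A|+|Z|$ leaves.

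\subsection{From Clauses to Graphs}

\begin{lemma}\label{lem:gadget}
From an instance of \textsc{Tree Hitting} one can construct in polynomial time a graph $G$ with the following properties.
\begin{enumerate}
\item If $\pi$ is satisfying, then $G$ is a proper $K_\pi$-graph.
\item If $G$ is a proper $T$-graph for a tree $T$ with at most $2|A|+|Z|$ leaves, then a satisfying assignment exists.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the clauses be $(I_q,J_q)$ for $q\in[r]$. Attach to every anchor two paths with $r+2$ new nodes each, its first and second \emph{ray}. Call the resulting tree $K^+$ and its $2|A|$ leaves \emph{tips}. A set has \emph{depths $(p,p')$} at an anchor if it contains exactly the first $p$ nodes of the first ray and the first $p'$ nodes of the second. Take a further node $z_i$ for every item $i$. Let $G$ be the intersection graph of the following models.
\begin{itemize}
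\item \emph{Path vertices:} every path of $K^+$ that starts at a tip, including the one-node paths.
\item \emph{Item vertices:} $\{z_i\}$ and $V(K)\cup\{z_i\}$, for every item $i$.
\item For $q\in[r]$, a vertex $u_q$ whose model is $J_q$, extended to depths $(q,r+1-q)$ at every anchor in $J_q$.
\item For $q\in[r]$, a vertex $v_q$ whose model is $V(K)\cup\{z_i: i\notin I_q\}$, extended to depths $(q+1,r+2-q)$ at every anchor.
\end{itemize}
For any assignment $\pi$, let $Q_\pi$ be $K^+$ with each $z_i$ attached to $\pi(i)$. All models are connected in $Q_\pi$. Every node is the only common node of some models: for a non-leaf of $K^+$, take two paths reaching it from different directions. By the Helly property, the nodes therefore correspond to the maximal cliques, and $Q_\pi$ is a clique tree. For every edge $xy$ of $K^+$, two path vertices have exactly $x$ and $y$ in common. So all edges of $K^+$ are rigid.

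(1) Attach an empty leaf to every leaf of $Q_\pi$. The result is a subdivision of $K_\pi$, and we check that it is compact. Path vertices and item vertices have models adjacent to an empty leaf, so they escape all vertices.

Now consider $u_q$ or $v_q$. The closed neighborhood of its model contains an anchor, three neighbors of that anchor, and ray nodes. So it lies in the model of no path vertex and no item vertex. At this anchor it has depths $(q+1,r+2-q)$ for $u_q$, and $(q+2,r+3-q)$ for $v_q$. The depths of $M_{u_p}$ sum to at most $r+1$, and those of $M_{v_p}$ are $(p+1,r+2-p)$. Hence only the pairs $(u_q,v_q)$ remain. Some $i\in I_q$ has $\pi(i)\in J_q$, and then $z_i\in N[M_{u_q}]\setminus M_{v_q}$.

(2) By Lemma~\ref{lem:compact}, $G$ has a compact representation $R$ with at most $2|A|+|Z|$ leaves. It contains the rigid tree $K^+$. Since $V(K)\cup\{z_i\}$ is connected, $z_i$ is adjacent to a node $\pi(i)$ of $K$. So the cliques form the tree $Q_\pi$. Each of its $2|A|+|Z|$ leaves needs an empty neighbor, so there are no other empty leaves.

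In particular, $M_{u_q}$ has no empty neighbor. All its neighbors in $K^+$ lie in $M_{v_q}$. As $u_q$ escapes $v_q$, some $z_i\notin M_{v_q}$ is adjacent to $M_{u_q}$. This means that $i\in I_q$ and $\pi(i)\in J_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Membership in $\NP$ follows from Lemma~\ref{lem:compact}. Consider a CNF formula with $p$ variables. Let $K$ be an edge with anchors $0$ and $1$, and let the items be the $2p$ literals. Take the clauses $(\{x,\bar x\},\{0\})$ and $(\{x,\bar x\},\{1\})$ for each variable $x$, and $(C,\{1\})$ for each clause $C$ of the formula.

The satisfying assignments correspond to those of the formula. For each of them, $K_\pi$ is the double star $T$ with $p+2$ leaves at each center. By Lemma~\ref{lem:gadget}, $G$ is a proper $T$-graph if and only if the formula is satisfiable. Since $t=2p+6$, a polynomial kernel would compress satisfiability to size $p^{\Oh(1)}$. This implies $\NP\subseteq\mathsf{coNP}/\mathrm{poly}$~\cite{FS}.
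\end{proof}

\subsection{Addition Along a Path}

We next encode a number below $D^s$ with $\Oh(D+s)$ leaves. Its $s$ digits are items, each choosing among $D$ anchors on a path. Between consecutive anchors sits a pointer, whose position records a partial sum. A clause can only ask that the last pointer be close to the start of the path, which is a one-sided test. So we store the number on one path and its complement on another.

\begin{lemma}\label{lem:add}
Let $k,D\ge2$ and $s\ge1$, and let $\Gamma$ be a graph with at most $D^s$ vertices. In time polynomial in $k$ and $D^s$ one can construct an instance of \textsc{Tree Hitting} with $2|A|+|Z|\le6kD+2ks$ such that
\begin{enumerate}
\item if $\Gamma$ has a $k$-clique, then some satisfying $\pi$ gives a tree $K_\pi$ with at most $4kD$ branching nodes;
\item if there is a satisfying assignment, then $\Gamma$ has a $k$-clique.
\end{enumerate}
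\end{lemma}
\begin{proof}
Put $\mu=D^s-1$ and $L=\mu+2$. Add isolated vertices so that $V(\Gamma)=\{0,\dots,\mu\}$. The tree $K$ consists of $2k$ paths, the \emph{arms} $h^+$ and $h^-$ for $h\in[k]$, glued at a common center. The nodes of each arm are numbered $0,\dots,DL$, where $0$ is the center. The anchors are the multiples of $L$. We write $[x,y]_\alpha$ for an interval of the arm $\alpha$.

Each arm has its own items: \emph{digits} $d_0,\dots,d_{s-1}$ and \emph{pointers} $p_1,\dots,p_{D-1}$. The digit $d_i$ has weight $D^i$, and $w(Y)$ is the total weight of a set $Y$ of digits. Thus $|A|=2kD+1$ and $|Z|=2k(s+D-1)$, which gives the bound on $2|A|+|Z|$. There are three kinds of clauses.

\smallskip\noindent\emph{Addition clauses.} Take an arm $\alpha$, an index $j\in[D-1]$, a set $Y$ of digits of $\alpha$, and an integer $a\ge0$ with $a+jw(Y)\le\mu$. If $j=D-1$, we take only $a=0$. The clause has the interval
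\[
J_j(a,Y)=\bigl[\,jL-1-a-jw(Y),\ (j+1)L-2-a\,\bigr]_\alpha .
\]
Its items are the digits of $\alpha$ outside $Y$, the pointer $p_j$, and, if $j<D-1$, the pointer $p_{j+1}$. The interval contains the anchor $jL$, and lies strictly between $(j-1)L$ and $(j+1)L$.

\smallskip\noindent\emph{Pairing clauses.} Take $h\in[k]$, $0\le i<s$, and $0\le c\le D-2$. The items are the digits $d_i$ of $h^+$ and of $h^-$, and the set of nodes is
\[
[0,cL]_{h^+}\cup[0,(D-2-c)L]_{h^-}.
\]

\noindent\emph{Adjacency clauses.} Take distinct $g,h\in[k]$, and vertices $y,z$ of $\Gamma$ that are equal or nonadjacent. The items are the pointers $p_1$ of the four arms $g^\pm,h^\pm$, and the set of nodes is
\[
[0,\mu-y]_{g^+}\cup[0,y]_{g^-}\cup[0,\mu-z]_{h^+}\cup[0,z]_{h^-}.
\]
Since $2^s\le D^s$, the instance has size polynomial in $k$ and $D^s$.

\paragraph{Part 1.} Let $x_1,\dots,x_k$ be a clique. We store $x_h$ on $h^+$ and $\mu-x_h$ on $h^-$. To store $x=\sum_i\xi_iD^i$ on an arm, where $0\le\xi_i<D$, put $d_i$ at the anchor $\xi_iL$. Let $Y_j$ be the set of digits at $jL$, and define
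\begin{equation}\label{eq:sum}
a_D=0,\qquad a_j=a_{j+1}+j\,w(Y_j)\quad(j\in[D-1]).
\end{equation}
Put $p_j$ at $jL-1-a_j$, which is strictly between $(j-1)L$ and $jL$. As $a_1=x$, the pointer $p_1$ is at $\mu+1-x$.

Consider the addition clause for $j,Y,a$. If $Y_j\not\subseteq Y$, a digit at $jL$ satisfies it. If $a<a_{j+1}$, then $p_{j+1}$ satisfies it. Otherwise $a+jw(Y)\ge a_j$, and $p_j$ satisfies it.

The pairing clauses hold because corresponding digits of $x_h$ and $\mu-x_h$ sum to $D-1$.

In an adjacency clause we have $x_g\ne y$ or $x_h\ne z$, say the former. The pointers $p_1$ of $g^+$ and $g^-$ are at $\mu+1-x_g$ and $x_g+1$. The first satisfies the clause if $x_g>y$, and the second if $x_g<y$.

The branching nodes of $K_\pi$ are the anchors and the positions of the pointers. There are at most $4kD$ of them.

\paragraph{Part 2.} Let $\pi$ be satisfying. Note that $\pi$ may put any item anywhere in $K$. Fix an arm. For $j=D-1,\dots,1$ we construct a set $Y_j$ of its digits such that, with $a_j$ defined by~\eqref{eq:sum}, we have $a_j\le\mu$, and the interval
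\[
J_j:=J_j(a_{j+1},Y_j)=[\,jL-1-a_j,\ (j+1)L-2-a_{j+1}\,]
\]
contains the positions of $p_j$ and of all digits in $Y_j$.

Start with $Y=\emptyset$. While some digit of the arm outside $Y$ is placed in $J_j(a_{j+1},Y)$, add it to $Y$. The interval grows only towards the center, and it ends before $J_{j+1},\dots,J_{D-1}$. So $Y$ stays disjoint from $Y_{j+1},\dots,Y_{D-1}$. It follows that $a_{j+1}+jw(Y)\le(D-1)\sum_{i<s}D^i=\mu$ throughout.

Let $Y_j$ be the final set. The addition clause for $j,Y_j,a_{j+1}$ is satisfied by no digit. Nor is it satisfied by $p_{j+1}$, which, if it exists, lies in $J_{j+1}$. Hence $p_j$ lies in $J_j$, which completes the step.

Let $\xi_i=j$ if $d_i\in Y_j$, and $\xi_i=0$ if $d_i$ is in no such set. Then $a_1=\sum_i\xi_iD^i$. If $\xi_i\ge1$, then $d_i$ lies on its own arm strictly beyond $(\xi_i-1)L$. Also, $p_1$ lies on its own arm at a position at least $\mu+1-a_1$.

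Now compare the arms $h^+$ and $h^-$, marking their values by superscripts. Suppose $\xi_i^++\xi_i^-\ge D$. Then both terms are positive, and the pairing clause with $c=\xi_i^+-1$ is violated. So $\xi_i^++\xi_i^-\le D-1$ for all $i$, and hence $a_1^++a_1^-\le\mu$.

Put $x_h=a_1^+$. The pointer $p_1$ of $h^+$ lies beyond $\mu-x_h$ on $h^+$, and the pointer $p_1$ of $h^-$ lies beyond $\mu-a_1^-\ge x_h$ on $h^-$. If $x_g$ and $x_h$ were equal or nonadjacent for some $g\ne h$, then the adjacency clause with $y=x_g$ and $z=x_h$ would be violated. Thus $x_1,\dots,x_k$ is a $k$-clique.
\end{proof}

\subsection{The Tight Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We begin with the second claim. Suppose that an algorithm runs in time $\beta(\ell)^{\ell/g(\ell)}(n+t)^{\Oh(1)}$, where $g$ is computable, nondecreasing, and unbounded. We show that \textsc{Clique}, which is $\Wone$-complete~\cite{DF}, is fixed-parameter tractable. Let $\Gamma$ have $\nu$ vertices, and let $k\ge2$. We may assume that $\nu$ exceeds any given computable function of $k$, since otherwise brute force suffices.

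First let $\beta$ be bounded. Encode each vertex of the clique by $\lceil\log\nu\rceil$ Boolean variables, and forbid each invalid pair of codes by one clause. The proof of Theorem~\ref{thm:double} turns this formula into an instance of size $\nu^{\Oh(1)}$ whose host is a double star with $\ell=\Theta(k\log\nu)$ leaves. It is solved in time $\nu^{\Oh(k/g(\ell))+\Oh(1)}$. This is $\nu^{\Oh(1)}$ once $\nu$ is so large that $g(\ell)\ge k$.

Now let $\beta$ be unbounded. Take the least $\ell$ with $\ell\log\beta(\ell)\ge32k\log\nu$. Since $\beta(\ell)\le\beta(\ell-1)+1$, we have $\ell\log\beta(\ell)=\Oh(k\log\nu)$. Set
\[
D=\bigl\lfloor\sqrt{\beta(\ell)}\bigr\rfloor,\qquad s=\lceil\log_D\nu\rceil.
\]
As $\nu$ grows, $\ell$ tends to infinity and $\ell=\Oh(k\log\nu)$. So we may assume
\[
\ell\le\nu,\qquad D\ge12k,\qquad \log\beta(\ell)\ge k,\qquad g(\ell)\ge k.
\]
Then $D\le\nu\le D^s\le\nu^2$, and $4kD\le6kD\le\beta(\ell)/2\le\ell/2$. Moreover, $\log D\ge\frac14\log\beta(\ell)$, so
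\[
2ks\le\frac{4k\log\nu}{\log D}\le\frac{16k\log\nu}{\log\beta(\ell)}\le\frac{\ell}{2}.
\]
Apply Lemma~\ref{lem:add}, and add items that occur in no clause until $2|A|+|Z|=\ell$. These items can be placed at the center. Lemma~\ref{lem:gadget} gives a graph $G$ of size $\nu^{\Oh(1)}$.

If $\Gamma$ has a $k$-clique, then $G$ is a proper $T$-graph for some tree $T$ with $\ell$ leaves, at most $\beta(\ell)$ branching nodes, and no node of degree two. Otherwise $G$ is not a proper $T$-graph for any tree with at most $\ell$ leaves. We run the algorithm on all $2^{\Oh(\ell)}$ candidate trees. The total time is
\[
2^{\Oh(\ell)}\,\beta(\ell)^{\ell/g(\ell)}\,\nu^{\Oh(1)}
=\nu^{\Oh(k/\log\beta(\ell)\,+\,k/g(\ell))\,+\,\Oh(1)}=\nu^{\Oh(1)}.
\]

For the first claim, take $\beta(\ell)=\ell$. Each candidate tree is a contraction of a tree with $\ell$ leaves whose inner nodes all have degree three. So it suffices to try these trees, and they have $t=2\ell-2$ nodes.
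\end{proof}

\section{Concluding Remarks and Open Problems}

Chaplick, Golovach, Hartmann, and Knop~\cite{CGHK} deduced from their algorithm that proper leafage is fixed-parameter tractable. Our results give its optimal running time as well.

\begin{corollary}
The proper leafage $\ell^\star$ of a chordal graph can be computed in time $2^{\Oh(\ell^\star\log\ell^\star)}+\Oh(n+m)$. Unless $\FPT=\Wone$, one cannot decide whether $\ell^\star\le\ell$ in time $2^{o(\ell\log\ell)}\cdot n^{\Oh(1)}$.
\end{corollary}
\begin{proof}
Proper interval graphs are handled directly. Otherwise, set aside the proper interval components, and run the procedure of Lemma~\ref{lem:prep} once, without its rejection steps. Its size bounds and running time hold with $\ell=\ell^\star$. Then, for $\ell=3,4,\dots$, search for a solution on each tree with $\ell$ leaves and no node of degree two. These searches take time $2^{\Oh(\ell^\star\log\ell^\star)}\omega^{3/2}$ in total, which we bound as in the proof of Theorem~\ref{thm:alg}.

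For the lower bound, the graph built in the proof of Theorem~\ref{thm:lower} with $\beta(\ell)=\ell$ has proper leafage at most $\ell$ exactly when $\Gamma$ has a $k$-clique.
\end{proof}

Theorem~\ref{thm:lower} concerns the worst tree with given numbers of leaves and branching nodes, and its hard hosts contain long paths of branching nodes. We do not know whether $\FPT\ne\Wone$ also excludes time $2^{o(t\log t)}\cdot n^{\Oh(1)}$ for hosts of bounded diameter. It would also be interesting to know whether the running time of Theorem~\ref{thm:alg} can be achieved for unicyclic hosts.

\end{document}
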